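# Canonical heights, dynatomic curves, and preperiodic points of quadratic rational maps with automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** From the abc inequality over a number field, we deduce uniform boundedness of preperiodic points and the dynamical Lang conjecture for quadratic rational maps with a nontrivial automorphism. We also prove unconditionally that the associated dynatomic curves of period at least 3 have genus at least 2. Together these give Manes's conjecture with at most finitely many exceptions.

## Introduction

Let $K$ be a number field and $f\in K(z)$ a rational map of degree 2. We call $f$ *symmetric* if it commutes with a nontrivial element of $\mathrm{PGL}_2(\overline K)$. Apart from the twists of $z^{-2}$, every symmetric map is conjugate over $K$ to one of the maps
$$f_{k,b}(z)=k\Big(z+\frac bz\Big),\qquad k,b\in K^*.$$
Manes [Ma] conjectured that over $\mathbb Q$ a quadratic map with automorphism group of order 2 has no rational point of exact period greater than 4. In this paper we bound the rational preperiodic points of symmetric maps uniformly, and we determine which periods occur infinitely often.

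Our Diophantine input, besides Faltings's theorem, is the three-term abc inequality over the fixed field $K$. It is stated in §1.1 as $(\mathrm{abc}_K)$. A proof for all number fields was announced by OpenAI in 2026; see [BB], where it is used. We have not examined that proof, so we keep $(\mathrm{abc}_K)$ as an explicit hypothesis. Granting it, Theorems A and C hold for every number field.

We begin with canonical heights. Morton and Silverman [MS] conjectured that the number of rational preperiodic points is bounded in terms of the degrees of the map and of the field. Silverman [Si, Conjecture 4.98] conjectured a corresponding lower bound for the canonical height of the remaining points. Looper proved uniform boundedness over a fixed field for $z^d+c$ with $d\ge5$ from abc [Lo1]. She treated all polynomials under a stronger, higher-dimensional conjecture called abcd [Lo2]. For symmetric maps, there are bounds depending on the number of bad places [CP], and bounds for the twists of a fixed map, that is, for fixed $k$ [LMT]. Our first result removes the dependence on $k$.

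Write $h_{\min}(f)$ for the least height of the coefficient vector of a $\mathrm{PGL}_2(K)$-conjugate of $f$.

**Theorem A** (cf. Theorem 2.3.1, §2.3). *Assume $(\mathrm{abc}_K)$. There are constants $B(K)$ and $\kappa(K)>0$ such that every symmetric map $f$ over $K$ has the following properties.*

1. *It has at most $B(K)$ preperiodic points in $\mathbb P^1(K)$.*
2. *If $x\in\mathbb P^1(K)$ is not preperiodic, then $\widehat h_f(x)\ge\kappa(K)\max\{1,h_{\min}(f)\}$.*

The moduli height of $f$ and the logarithmic norm of its minimal resultant are both $O(h_{\min}(f)+1)$. So (2) contains Silverman's conjecture for these maps.

Next we turn to the periods. Manes [Ma] showed that over $\mathbb Q$ the periods 1, 2 and 4 occur in infinite families, and that period 3 does not occur when the automorphism group has order 2. The substitution $w=z^2/b$ carries $f_{k,b}$ to
$$\psi_k(w)=k^2\,\frac{(w+1)^2}{w}.$$

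**Theorem B** (cf. Theorem 3.3.1). *For $n\ge3$, every irreducible component of the curve of pairs $(k,w)$ such that $w$ has exact period $n$ under $\psi_k$ has geometric genus at least 2.*

**Theorem C** (cf. §3.4). *Assume $(\mathrm{abc}_K)$.*

1. *Up to conjugacy over $K$, only finitely many symmetric maps have a $K$-rational periodic point whose exact period is not 1, 2 or 4.*
2. *For $K=\mathbb Q$, all but finitely many conjugacy classes of quadratic maps with automorphism group of order 2 satisfy Manes's conjecture and have at most 12 rational preperiodic points.*

We do not show that the exceptional set over $\mathbb Q$ is empty. Our constants depend on $K$, and not only on its degree.

To prove Theorem A we average the abc inequality over the ratios $w_i/w_j$ of points in a long orbit of small height. At the poles of $k$ the orbit lies near a binary Cantor set. This forces $w_i/w_j-1$ to have repeated prime factors of total logarithmic size almost $h(k)$. The abc inequality bounds that size by the radical of $w_i/w_j$, which comes from the zeros of $k$ and is smaller by a definite factor.

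The clustering of orbits at bad places was used for polynomials by Benedetto [Be] and Ingram [In], and Looper [Lo1] combined it with abc. For Theorem B we count the zeros and poles of a differential form. The transversality needed there is proved by the method of Epstein [Ep] and Buff–Tan [BT].

Section 1 recalls heights and normal forms. Section 2 proves Theorem A, and Section 3 proves Theorems B and C.

## 1. Heights and normal forms

### 1.1. Quick review of heights

For a place $v$ of $K$, let $|\cdot|_v$ extend the standard absolute value of $\mathbb Q_v$, and put $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. The Weil height is $h(t)=\sum_v n_v\log^+|t|_v$.

For finite $v$, let $\pi_v=-\log|\varpi_v|_v$, where $\varpi_v$ is a uniformizer. For archimedean $v$, let $\pi_v=0$. For $t\in K\setminus\{0,1\}$ put
$$Z(t)=\sum_{|t|_v\ne1}n_v\pi_v,\qquad U(t)=\sum_{|t-1|_v<1}n_v\pi_v,\qquad \delta_v(t)=\log^+\frac1{|t-1|_v}.$$
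Thus $Z(t)+U(t)$ is the logarithmic radical of the triple $(t,1-t,1)$. The abc inequality is the following statement.

> $(\mathrm{abc}_K)$ For every $\varepsilon>0$ there is $C\ge0$ such that $h(t)\le(1+\varepsilon)(Z(t)+U(t))+C$ for all $t\in K\setminus\{0,1\}$.

We use it only with $\varepsilon=1/6000$, through the next lemma.

**Lemma 1.1.1.** *Assume $(\mathrm{abc}_K)$. There is $C_K\ge0$ such that, for all $t\in K\setminus\{0,1\}$ and all finite sets $S$ of places,*
$$E_S(t):=\sum_{v\in S}n_v(\delta_v(t)-\pi_v)\ \le\ Z(t)+\frac{h(t)}{6000}+C_K .$$

*Proof.* If $|t-1|_v<1$, then $\pi_v\le\delta_v(t)$. Also $\sum_vn_v\delta_v(t)=h(t-1)\le h(t)+\log2$. Hence
$$U(t)\le h(t)+\log2-E_S(t).$$
On the other hand, $(\mathrm{abc}_K)$ gives $Z(t)+U(t)\ge(1-\varepsilon)h(t)-C$. Combining the two inequalities proves the lemma. ∎

There is an absolute constant $C_0$ with $|h((w+1)^2/w)-2h(w)|\le C_0$ on $\mathbb P^1(\overline{\mathbb Q})$. So $|h\circ\psi_k-2h|\le2h(k)+C_0$. Let $\widehat h_k=\lim 2^{-n}h\circ\psi_k^n$ be the canonical height. Tate's telescoping estimate ([CS]; [Ka, proof of Theorem 1.2.1]) gives
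$$\widehat h_k\circ\psi_k=2\widehat h_k,\qquad|\widehat h_k-h|\le2h(k)+C_0.\tag{1}$$

### 1.2. Normal forms

By [Mi1, §5], the automorphism group of a symmetric map has order 2, unless the map is conjugate over $\overline K$ to $z^{-2}$. In that case the group has order 6. The following normal form is due to Manes [Ma].

**Lemma 1.2.1.** *If $f\in K(z)$ is quadratic with automorphism group of order 2, then $f$ is conjugate over $K$ to some $f_{k,b}$.*

*Proof.* The nontrivial automorphism $\iota$ is unique, so it is defined over $K$. In a coordinate over $\overline K$ with $\iota(z)=-z$, the map $f$ is odd of degree 2. It is therefore $(\alpha z^2+\beta)/z$ or $z/(\alpha z^2+\beta)$. In both cases $f$ fixes exactly one of the two fixed points of $\iota$, so both points are $K$-rational. Move the one fixed by $f$ to $\infty$ and the other to $0$. ∎

We often write $\psi$ for $\psi_k$. We have $f_{k,b}(z)^2/b=\psi(z^2/b)$. The critical points of $\psi$ are $\pm1$, with
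$$1\mapsto4k^2,\qquad -1\mapsto0\mapsto\infty.$$
The point $\infty$ is fixed, with multiplier $k^{-2}$. We also have $\psi(1/w)=\psi(w)$ and
$$\psi(x)-\psi(y)=k^2\,\frac{(x-y)(xy-1)}{xy},\qquad \frac{w\,\psi'(w)}{\psi(w)}=\frac{w-1}{w+1}.\tag{2}$$
For any non-archimedean absolute value,
$$|w|\ne1\ \Longrightarrow\ |\psi(w)|=|k|^2\max\{|w|,|w|^{-1}\}.\tag{3}$$

## 2. Lower bounds for canonical heights

### 2.1. Orbits at the poles of $k$

In this subsection $w_0,\dots,w_M$ are nonzero elements of a valued field, with $w_{i+1}=\psi(w_i)$. We put $q=|k|$.

**Lemma 2.1.1.** *Suppose the absolute value is non-archimedean, $q>1$, and $|w_M|\le1$.*

1. *For $i\le M-2$ we have $|w_i|=1$ and $|w_i+1|=q^{-1}$.*
2. *Suppose also that $|2|=1$. For each $r\ge0$, the points $w_i$ with $i\le M-2-r$ lie in at most $2^r$ closed discs of radius $q^{-r-1}$.*

*Proof.* (1) If $|w_i|\ne1$ for some $i<M$, then (3) gives $|w_j|>1$ for all $j>i$, contrary to the hypothesis. The second assertion follows from $k^2(w_i+1)^2=w_iw_{i+1}$.

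(2) The case $r=0$ follows from (1). Let $r\ge1$, and let $x,y$ be two of the points in question. Write $x=-1+\xi$ and $y=-1+\eta$. Then $x-y=\xi-\eta$ and $xy-1=-(\xi+\eta)+\xi\eta$. Since $|2|=1$,
$$\max\{|x-y|,\ |xy-1|\}=q^{-1}.$$
Suppose $|\psi(x)-\psi(y)|\le q^{-r}$. By (2) we get $|x-y|\,|xy-1|\le q^{-r-2}$, so $y$ is within $q^{-r-1}$ of $x$ or of $1/x$. Thus each disc for $r-1$ gives at most two discs for $r$, and we conclude by induction. ∎

**Lemma 2.1.2.** *Suppose the absolute value is the usual one on $\mathbb C$, and $q\ge4$.*

1. *If $y=\max\{|w|,|w|^{-1}\}\ge2$, then $|\psi(w)|\ge qy$.*
2. *If $|w_M|<2$, then $|w_i/w_j-1|\le8/q$ for $i,j\le M-2$.*

*Proof.* For (1), we have $|\psi(w)|\ge q^2(y-1)^2/y\ge q^2y/4\ge qy$. In (2), part (1) forces $1/2<|w_i|<2$ for $i<M$. Hence $|w_i+1|=|w_iw_{i+1}|^{1/2}/q\le2/q$ for $i\le M-2$, and the assertion follows. ∎

### 2.2. Averaging over an orbit

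We fix the absolute constants
$$N=10^4,\qquad M=3000N+11,\qquad L=M+3000 .$$

**Proposition 2.2.1.** *Assume $(\mathrm{abc}_K)$. Let $k\in K^*$ and $T=h(k)$. Suppose that $w_0,\dots,w_L\in K^*$ are distinct, that $w_{i+1}=\psi_k(w_i)$, and that $h(w_i)\le3T$ for all $i$. Then $T\le250(C_K+6)$.*

*Proof.* Call a place $v$ *large* if it is finite with $|k|_v>1$, or archimedean with $|k|_v\ge4$. Call a large place *escaping* if $|w_M|_v>1$ in the finite case, or $|w_M|_v\ge2$ in the archimedean case.

At an escaping place, (3) and Lemma 2.1.2(1) give $\log|w_L|_v\ge3000\log|k|_v$. Since $h(w_L)\le3T$,
$$\sum_{v\text{ escaping}}n_v\log|k|_v\le0.001\,T.\tag{4}$$
Let $S$ be the set of large places that are not escaping. Then
$$\sum_{v\in S}n_v\log|k|_v\ge0.999\,T-\log4.\tag{5}$$

Divide $\{0,\dots,3000N-1\}$ into 3000 blocks of $N$ consecutive integers.

**Claim 2.2.1.1.** *There is a block $I$ such that $\sum n_v\pi_v\le0.001\,T$, where the sum runs over the finite places $v$ with $|k|_v=1$ at which $|w_i|_v$ is not constant on $I$.*

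Let $v$ be finite with $|k|_v=1$. Suppose there is an index $i<3000N$ with $|w_i|_v\ne1$, and let $i(v)$ be the least one. By (3), $|w_i|_v$ is constant and greater than 1 for $i>i(v)$. So $|w_i|_v$ can vary only on the block containing $i(v)$. Moreover $\pi_v\le\log|w_L|_v$. The sums for the 3000 blocks therefore add up to at most $h(w_L)\le3T$, which proves the claim.

Fix such a block $I$. For distinct $i,j\in I$ put $t_{ij}=w_i/w_j\in K\setminus\{0,1\}$. The sums below run over ordered pairs in $I$.

**Claim 2.2.1.2.** $\displaystyle\frac1{N^2}\sum_{i\ne j}Z(t_{ij})\le0.992\,T.$

The places in $S$ contribute nothing, by Lemma 2.1.1(1). The escaping places contribute at most $0.001\,T$, by (4) and the inequality $\pi_v\le\log|k|_v$. The finite places with $|k|_v=1$ contribute at most $0.001\,T$, by the choice of $I$.

It remains to treat the set $S_0$ of finite places with $|k|_v<1$. For $v\in S_0$, let $m_v$ be the mean of $|\mathrm{ord}_v(w_i)|$ over $i\in I$. We have
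$$\sum_{v\in S_0}n_v\pi_v\le T,\qquad\sum_{v\in S_0}n_v\pi_vm_v\le\frac1N\sum_{i\in I}2h(w_i)\le6T .$$

Let $\varphi$ be the proportion of $i\in I$ with $|\mathrm{ord}_v(w_i)|\le23$. Then $\varphi\ge1-m_v/24$. These orders take at most 47 values. By the Cauchy–Schwarz inequality, the proportion of pairs in $I^2$ with equal orders is at least
$$\frac{\varphi^2}{47}\ge\frac{2\varphi-1}{47}\ge\frac1{47}-\frac{m_v}{564}.$$
Such pairs contribute nothing at $v$. So the contribution of $S_0$ is at most
$$\sum_{v\in S_0}n_v\pi_v\Big(\frac{46}{47}+\frac{m_v}{564}\Big)\le\frac{93}{94}\,T\le0.99\,T .$$
This proves the claim.

**Claim 2.2.1.3.** $\displaystyle\frac1{N^2}\sum_{i\ne j}E_S(t_{ij})\ge0.997\,T-6.$

Let $v\in S$ and $q=|k|_v$. Suppose first that $v\nmid2\infty$. Since $k\in K$, we have $\pi_v\le\log q$. Lemma 2.1.1(1) then gives
$$\delta_v(t_{ij})-\pi_v\ \ge\ \#\{1\le r\le10:\ |w_i-w_j|_v\le q^{-r-1}\}\cdot\log q .$$
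Every $i\in I$ satisfies $i\le M-12$, so Lemma 2.1.1(2) applies for $r\le10$. By Cauchy–Schwarz, at least $2^{-r}N^2-N$ pairs $i\ne j$ satisfy $|w_i-w_j|_v\le q^{-r-1}$. Hence
$$\frac1{N^2}\sum_{i\ne j}(\delta_v(t_{ij})-\pi_v)\ge\Big(1-2^{-10}-\frac{10}N\Big)\log q\ge0.998\log q .$$

Now suppose that $v\mid2$ or $v\mid\infty$. By Lemma 2.1.1(1) or Lemma 2.1.2(2), each term $\delta_v(t_{ij})-\pi_v$ is at least $\log q-\log8$. So the same average is at least $0.998\log q-\log8$. The weights $n_v$ of all places above 2 and $\infty$ add up to 2.

Summing over $S$ and using (5), we obtain the lower bound
$$0.998\,(0.999\,T-\log4)-2\log8\ \ge\ 0.997\,T-6 .$$
This proves the claim.

Finally, $h(t_{ij})\le6T$. Averaging Lemma 1.1.1 over the pairs gives
$$0.997\,T-6\le0.992\,T+0.001\,T+C_K,$$
which is the assertion. ∎

### 2.3. Uniform boundedness

**Theorem 2.3.1.** *Assume $(\mathrm{abc}_K)$. There are $\ell=\ell(K)$ and $\kappa_0=\kappa_0(K)>0$ such that for all $k\in K^*$ and $w\in\mathbb P^1(K)$, one of the following holds:*

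1. *the $\psi_k$-orbit of $w$ has at most $\ell$ points;*
2. $\widehat h_k(w)\ge\kappa_0\max\{1,h(k)\}$.

*Proof.* Put $T=h(k)$ and $T_0=\max\{2C_0,\,250(C_K+6)\}$.

Suppose $T>T_0$, and that the orbit of $w$ has more than $L+2$ points. Then the points $w_i=\psi^i(w)$, $0\le i\le L$, are distinct, and none of them is $0$ or $\infty$. If $\widehat h_k(w)\le2^{-L-1}T$, then (1) gives
$$h(w_i)\le T/2+2T+C_0\le3T .$$
This contradicts Proposition 2.2.1. Hence $\widehat h_k(w)>2^{-L-1}T$.

By Northcott's theorem and (1), only finitely many pairs $(k,w)$ over $K$ satisfy $h(k)\le T_0$ and $\widehat h_k(w)\le1$. For each of them, either the orbit is finite or $\widehat h_k(w)>0$. We adjust $\ell$ and $\kappa_0$ to cover these pairs. ∎

*Proof of Theorem A.* First let $f=f_{k,b}$. For $x\in\mathbb P^1(K)$ put $w=x^2/b$. Then $\widehat h_k(w)=2\widehat h_f(x)$.

If $x$ is preperiodic, Theorem 2.3.1 gives $\psi^\ell(w)=\psi^i(w)$ for some $i<\ell$. This leaves at most $\ell\,2^{\ell+1}$ values of $w$, and at most twice as many values of $x$.

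If $x$ is not preperiodic, conjugating by $z\mapsto xz$ turns $f$ into $f_{k,1/w}$. By (1),
$$h_{\min}(f)\le h(k)+h(w)\le3h(k)+\widehat h_k(w)+C_0 .$$
By Theorem 2.3.1, both the right side and the number 1 are $O_K(\widehat h_k(w))$. This proves the theorem for $f_{k,b}$.

By Lemma 1.2.1, it remains to consider $f=\gamma^{-1}\circ z^{-2}\circ\gamma$. The six possible maps $\gamma$ are permuted by the Galois group of $K$. So $\xi=\gamma(x)$ has degree at most 6 over $K$, and $\widehat h_f(x)=h(\xi)$. Northcott's theorem gives part (1), and it gives a positive lower bound for $h(\xi)$ when $x$ is not preperiodic.

Suppose $x,f(x),f^2(x)$ are distinct, and move them to $0,1,\infty$. The resulting $K$-conjugate of $f$ is also obtained from $z^{-2}$ by moving $\xi,\xi^{-2},\xi^4$ to $0,1,\infty$. Its coefficients are therefore fixed rational functions of $\xi$. Hence $h_{\min}(f)=O(h(\xi)+1)$, and part (2) follows. ∎

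## 3. Dynatomic curves

In §§3.1–3.3 we work over $\mathbb C$ and make no use of abc.

### 3.1. Parabolic cycles

Fix $k\in\mathbb C^*$. Suppose $\psi_k$ has a cycle $x_0,\dots,x_{m-1}$ of exact period $m$, whose multiplier $\rho$ is a root of unity of order $r$.

Every cycle of attracting petals attracts a critical point with infinite orbit [Mi2, §10]. The orbit of $-1$ is finite. So the orbit of $1$ is infinite, and there is exactly one cycle of petals. Consequently $x_0$ is a fixed point of $\psi_k^{mr}$ of multiplicity exactly $r+1$.

**Lemma 3.1.1.**

1. *If $\rho=1$ and $x_0\ne\infty$, then $\partial\psi_k^m(w)/\partial k\ne0$ at $w=x_0$.*
2. *If $\rho\ne1$, then the multiplier of the holomorphic continuation of the cycle has nonzero derivative with respect to $k$.*

*Proof.* The fixed point $\infty$ has multiplier $k^{-2}$, so (2) is clear for it. We may thus assume that the cycle lies in $\mathbb C\setminus\{0,\pm1\}$.

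We use the local parameter $t$ for which the nearby maps are $e^t\psi$. Each is $\psi$ followed by the time-$t$ flow of the vector field $X=w\,\partial/\partial w$.

Choose local coordinates $\zeta_i$ centered at $x_i$, with indices modulo $m$, as follows.

- In case (1), we arrange that $\zeta_{i+1}\circ\psi=\zeta_i+O(\zeta_i^2)$, and put $Q_i=d\zeta_i^2/\zeta_i$.
- In case (2), we arrange that $\zeta_{i+1}\circ\psi=\rho_i\zeta_i+O(\zeta_i^3)$ with $|\rho_i|=1$, and put $Q_i=d\zeta_i^2/\zeta_i^2$. This is possible because $\rho^2\ne\rho$.

In both cases $\psi$ carries the polar part of $Q_i$ to that of $Q_{i+1}$.

Write $X=(\alpha_i+\beta_i\zeta_i+\cdots)\,\partial/\partial\zeta_i$ near $x_i$. In case (1), the $t$-derivative of $\zeta_0((e^t\psi)^m(x_0))$ at $t=0$ is $\sum\alpha_i$. In case (2), the cycle moves by $O(t)$, and the derivative of the $i$-th step becomes $\rho_i(1+t\beta_{i+1})+O(t^2)$. So the logarithmic derivative of the multiplier is $\sum\beta_i$. In both cases we must show that
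$$\Sigma=\sum_i\operatorname{Res}_{x_i}(Q_i\cdot X)$$
is nonzero.

Suppose $\Sigma=0$. Then there is a rational 1-form $\theta$ with the polar part of $Q_i\cdot X$ at each $x_i$ and no other pole. The quadratic differential $Q=\theta\,dw/w$ has the polar part of $Q_i$ at $x_i$. Its only other poles are at most simple ones at $0$ and $\infty$.

The second preimage $1/x_i$ of $x_{i+1}$ is not a pole of $Q$. Hence $Q-\psi_*Q$ is regular along the cycle. Its poles are at most simple and lie in $\{0,\infty,4k^2\}$. A nonzero quadratic differential on $\mathbb P^1$ has at least four poles counted with multiplicity, so $\psi_*Q=Q$.

Let $V_\epsilon=\bigcup_i\{|\zeta_i|<\epsilon\}$. For some constant $c$ and all small $\epsilon$, the set $\psi^{-1}(V_\epsilon)$ contains $V_{\epsilon-c\epsilon^2}$. Therefore
$$0\le\int_{\mathbb P^1\setminus V_\epsilon}\big(\psi_*|Q|-|\psi_*Q|\big)=\int_{\mathbb P^1\setminus\psi^{-1}(V_\epsilon)}|Q|-\int_{\mathbb P^1\setminus V_\epsilon}|Q|\le\int_{V_\epsilon\setminus V_{\epsilon-c\epsilon^2}}|Q|=O(\epsilon).$$
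Letting $\epsilon\to0$, we find that $\psi_*|Q|=|\psi_*Q|$.

Put $\sigma(w)=1/w$. Equality in the triangle inequality shows that the rational function $\sigma^*Q/Q$ is real-valued, hence constant. But $\sigma^*Q$ has a pole at $1/x_0$ and $Q$ does not. This is a contradiction. ∎

### 3.2. A differential form

Fix $n\ge3$. Let $\mathcal C_n$ be the set of $(k,w)\in(\mathbb C^*)^2$ such that $w$ has exact period $n$ under $\psi_k$. Its fibers over the $k$-line are finite. Let $Y$ be the smooth projective model of an irreducible curve in its closure.

On $Y$ we have the rational functions $k$ and $w_i=\psi_k^i(w)$, with indices modulo $n$. By (2), the multiplier of the cycle is
$$\lambda=\prod_{i=0}^{n-1}\frac{w_i-1}{w_i+1}.$$

The shift $\tau(k,w)=(k,\psi_k(w))$ generates an action of $\mathbb Z/n\mathbb Z$ on $\mathcal C_n$. Let $G$ be the stabilizer of our component. It acts faithfully on $Y$ and fixes $k$. So $|G|\le D$, where $D$ is the degree of $k:Y\to\mathbb P^1$.

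We study the form
$$\omega=\frac{dk}{k(\lambda-1)}.$$
The proof of part (1) below shows that $\lambda$ is not constant, so $\omega$ is well defined.

**Lemma 3.2.1.** *Let $y\in Y$.*

1. *If $k$ has a pole of order $e$ at $y$, then $\omega$ has a zero of order $ne-1$ at $y$.*
2. *If $k(y)=0$, then $\omega$ has at most a simple pole at $y$. It has no pole there if $n$ is odd.*
3. *Suppose $k(y)\in\mathbb C^*$ and $\omega$ has a pole at $y$. Then the pole is simple, and there is a divisor $r\ge2$ of $n$ such that:*
   - *$y$ is fixed by a subgroup of $G$ of order $r$;*
   - *$k$ has ramification index $r$ at $y$;*
   - *$w(y)$ has exact period $n/r$, and its multiplier has order $r$.*

*Proof.* In (1) and (2) we use the absolute value of $\mathbb C(Y)$ at $y$.

(1) A periodic orbit cannot have $|w_i|>1$, by (3). So Lemma 2.1.1(1) gives $|w_i+1|=|k|^{-1}$ for every $i$. Hence $\lambda$ has a pole of order $ne$, while $dk/k$ has a simple pole.

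(2) We begin with the following.

**Claim 3.2.1.1.** *Some $w_i$ is a unit at $y$.*

Suppose not. By (3), we have $|w_i|>|k|^2$ for all $i$. If every $|w_i|$ exceeded 1, these values would strictly decrease along the cycle. So some $|w_i|<1$, and then (3) shows that $|w_i|<1$ for all $i$.

Put $d_i=w_{i+2}/w_i-1$, which is nonzero because $n\ge3$. Since
$$\frac{w_{i+2}}{w_i}=\Big(\frac{1+w_{i+1}}{1+w_i}\Big)^2,$$
we have $|d_i|<1$. By (2),
$$\frac{d_{i+1}}{d_i}=\frac{w_i}{w_{i+2}}\cdot\frac{w_iw_{i+2}-1}{(1+w_i)^2},$$
and this takes the value $-1$ at $y$. So every $d_{2j}/d_0$ takes the value 1. It follows that $\prod_{j=0}^{n-1}(1+d_{2j})-1$ has absolute value $|nd_0|\ne0$. But the product equals $w_{2n}/w_0=1$. This proves the claim.

Put $R(u)=u/(u+1)^2$. If $w_i$ is a unit with $w_i(y)=u\ne-1$, then $w_{i+1}(y)=0$ and $w_{i+2}(y)=R(u)$. The $R$-orbit of 1 is positive and strictly decreasing to 0. By periodicity, no $w_i$ takes the value 1 at $y$. So no factor of $\lambda$ vanishes at $y$.

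If some $w_i(y)=-1$, then $\lambda$ has a pole at $y$, and $\omega$ is regular there.

Otherwise units and non-units alternate along the cycle, so $n$ is even. The values of the units form a periodic orbit of $R$ in $\mathbb C^*$. Since $uR'(u)/R(u)=-(u-1)/(u+1)$, the number $\lambda(y)$ is the multiplier of $R^{n/2}$ on this orbit. The critical points of $R$ are $1$, which converges to 0, and $-1$, which lands on 0. So the orbit is not parabolic, and $\lambda(y)\ne1$. Thus $\omega$ has a simple pole.

(3) Put $k_0=k(y)$ and $x=w(y)\in\mathbb P^1$. Since $\omega$ has a pole, $\lambda(y)=1$. So $x$ has some exact period $m$ under $\psi_{k_0}$, its multiplier has finite order $r$, and $mr$ divides $n$.

The point $x$ has the same multiplicity $r+1$ as a fixed point of $\psi_{k_0}^{mr}$ and of its iterate $\psi_{k_0}^n$. Hence, for $k$ near $k_0$, the maps $\psi_k^{mr}$ and $\psi_k^n$ have the same fixed points near $x$. The general point of $Y$ has exact period $n$, so $n=mr$.

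Suppose $r=1$. Then $m=n\ge3$, so $x\ne\infty$. Put $F=\psi_k^n(w)-w$. By Lemma 3.1.1(1), $\partial_kF\ne0$ at $(k_0,x)$. On $Y$ we have $\lambda-1=\partial_wF$, so $\omega=-dw/(k\,\partial_kF)$ is regular at $y$. This is contrary to our assumption. Hence $r\ge2$.

Now $x$ continues holomorphically as a point of period $m$. Choose a local coordinate $\zeta$, depending holomorphically on $k$, centered at this continuation. Write
$$\psi_k^n(\zeta)-\zeta=\zeta\,\Phi(k,\zeta).$$
By Lemma 3.1.1(2), $\partial_k\Phi(k_0,0)\ne0$. Also $\Phi(k_0,\zeta)$ vanishes to order exactly $r$. So $\{\Phi=0\}$ is a single smooth branch with parameter $\zeta$, on which $k-k_0$ has order $r$. This is the germ of $Y$ at $y$.

On this branch $\lambda-1=\zeta\,\partial_\zeta\Phi$, so
$$\omega=-\frac{d\zeta}{k\,\zeta\,\partial_k\Phi}$$
has a simple pole. Finally, $\tau^m$ fixes $(k_0,x)$ and preserves the points of exact period $n$. It therefore preserves the branch. So $\tau^m$ is an element of $G$ of order $r$ that fixes $y$. ∎

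### 3.3. The genus

**Theorem 3.3.1.** *For $n\ge3$, the genus $g$ of $Y$ is at least 2.*

*Proof.* Let $P$ be the number of poles in Lemma 3.2.1(3), and let $r_1,\dots,r_P$ be the corresponding integers. Over $k=\infty$, the form $\omega$ has at least $(n-1)D$ zeros counted with multiplicity. Over $k=0$ it has at most $D$ simple poles, and none if $n$ is odd. Thus
$$2g-2\ \ge\ \begin{cases}(n-1)D-P&\text{if $n$ is odd},\\ (n-2)D-P&\text{if $n$ is even}.\end{cases}\tag{6}$$
The Riemann–Hurwitz formula for $Y\to Y/G$ gives
$$2g-2\ \ge\ -2D+\sum_{j=1}^P(r_j-1).\tag{7}$$

If $n\ge5$, adding (6) and (7) gives $2(2g-2)\ge(n-4)D>0$.

If $n=3$, every $r_j$ equals 3. Adding twice (6) to (7) gives $3(2g-2)\ge2D>0$.

Let $n=4$. If some $r_j=4$, adding (6) and (7) gives $2(2g-2)\ge2$. Otherwise each of the $P$ poles comes from a 2-cycle with multiplier $-1$.

For a 2-cycle $x_0,x_1$ we have
$$x_0x_1=k^2(x_0+1)^2=k^2(x_1+1)^2.$$
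Hence $x_0,x_1=-1\pm\xi$ with $(1+k^2)\xi^2=1$. By (2), the multiplier is $1-4/\xi^2=-3-4k^2$. So the poles lie over the two roots of $k^2=-1/2$, and each has ramification index 2. This gives $P\le D$, and (6) yields $2g-2\ge D>0$. ∎

### 3.4. Rational periodic points

*Proof of Theorem C.* (1) Let $x\in\mathbb P^1(K)$ have exact period $p\notin\{1,2,4\}$ under a symmetric map $f$.

If $f$ is a twist of $z^{-2}$, we use the notation of the proof of Theorem A. The point $\xi$ is a root of unity of degree at most 6 over $K$, and it determines the $K$-conjugacy class of $f$. So there are finitely many such classes.

Otherwise we may assume $f=f_{k,b}$. Then $x\ne0,\infty$, and $w=x^2/b$ has exact period $n$ under $\psi_k$, where $p\in\{n,2n\}$. Hence $n\ge3$. By Theorem 2.3.1, $n\le\ell(K)$.

Faltings's theorem [Fa] says that a curve of genus at least 2 has finitely many points over any number field. By Theorem 3.3.1, each of the sets $\mathcal C_3,\dots,\mathcal C_\ell$ therefore has finitely many $K$-points. Since $f$ is conjugate over $K$ to $f_{k,1/w}$, there are finitely many classes.

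(2) Manes [Ma] proved that a quadratic map over $\mathbb Q$ with automorphism group of order 2 has at most 12 rational preperiodic points whose eventual period is at most 4. By (1), outside finitely many classes there are no other rational preperiodic points. ∎

**Example 3.4.1.** Period 4 cannot be dropped from Theorem C. By the computation of 2-cycles above, $\psi_k$ has a rational 2-cycle $x_0,x_1$ whenever $1+k^2$ is a nonzero square. For this cycle $k^2(1+1/x_0)(1+1/x_1)=-1$. Hence $f=f_{k,1/x_0}$ satisfies $f^2(1)=-1$, and 1 has exact period 4. For instance, $\frac34(z-5/z)$ has the cycle $1\mapsto-3\mapsto-1\mapsto3\mapsto1$.
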